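\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sgn}{sgn}

\title{Optimal stopping with $f$-expectations:\\ irregular payoffs and non-Lipschitz drivers}
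\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the optimal stopping of an arbitrary optional payoff under the non-linear expectation induced by a BSDE with jumps, in a general filtration. The driver is continuous, locally of quadratic growth, and satisfies a monotonicity condition in the jump variable. We assume neither uniqueness for the BSDE nor any moment condition. We prove that the value process is the minimal solution of the Reflected BSDE, and we give necessary and sufficient conditions for this equation to be solvable. The Snell characterization and the Mertens decomposition hold even for lower semicontinuous drivers with no upper bound. Uniqueness passes from the BSDE to the Reflected BSDE. Finally, we show that the monotonicity condition is necessary and that the quadratic rate is optimal.
\end{abstract}

\section{Introduction}

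Optimal stopping under a \emph{linear} expectation requires no regularity of the payoff: the theory of El Karoui \cite{EK} applies to optional processes. This paper deals with the \emph{non-linear} problem
\begin{equation}\label{value}
V(S):=\esssup_{\tau\in\cT_{S,T}}\cE^f_{S,\tau}(\xi_\tau).
\end{equation}
Here $\xi$ is an optional process, $\cT_{S,T}$ is the set of stopping times between $S$ and $T$, and $\cE^f_{S,\tau}(\eta)$ is the value at time $S$ of the solution of the BSDE with driver $f$, terminal time $\tau$ and terminal condition $\eta$.

For Lipschitz drivers, problem \eqref{value} was linked with Reflected BSDEs (RBSDEs) in \cite{EKPPQ,EQ} for continuous payoffs, in \cite{QS} for right-continuous ones, and in \cite{GIOOQ} for right upper semicontinuous ones. Grigorova, Imkeller, Ouknine and Quenez \cite{GIOQ} removed all regularity assumptions. Their main result (Theorem 10.1) says that, in a general filtration, $V$ is the solution of the RBSDE with obstacle $\xi$, provided $f$ is Lipschitz, $f$ satisfies a comparison condition in the jump variable, and $\sup_t|\xi_t|$ is square-integrable.

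Later work on irregular obstacles keeps a Lipschitz condition in the martingale variables. Possama\"i and Rodrigues \cite{PR} prove well-posedness for stochastic Lipschitz constants and discontinuous clocks. Klimsiak and Rzymowski treat drivers which are monotone in $y$ and either independent of the martingale part \cite{KR1} or, in a Brownian filtration, Lipschitz in $z$ \cite{KR2}. Elmansouri, Ouknine and Ouknine \cite{EOO} study Lipschitz drivers on Meyer $\sigma$-fields and obtain optimal divided stopping times. Quadratic RBSDEs with continuous obstacles are studied in \cite{KLQT,BY}, and in \cite{BY} they are related to \eqref{value} under conditions which give uniqueness. In a Brownian setting, Essaky, Hassani and their coauthors \cite{EH,EHO,EHR} construct extremal solutions of quadratic RBSDEs, also with discontinuous barriers, without any integrability.

We remove from the theorem of \cite{GIOQ} the Lipschitz condition, the square-integrability, and the uniqueness of the solution of the BSDE. The payoff lies between two special semimartingales $L\le U$, where $L$ is a subsolution. Between these bounds, $f$ is continuous, has at most quadratic growth, and satisfies the monotonicity condition \eqref{mono} below. The evaluation $\cE^f$ is given by the minimal solution above $L$. Our main result (Theorem \ref{main}) is that the following are equivalent:
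\begin{enumerate}
\item[(i)] each BSDE with terminal data $(\tau,\xi_\tau)$ has a solution between $L$ and $U$;
\item[(ii)] there is a supersolution between $\xi$ and $U$;
\item[(iii)] the RBSDE with obstacle $\xi$ has a solution below $U$;
\end{enumerate}
and that in this case \emph{$V$ is the minimal solution of the RBSDE}. The choice of $U$ is free. For instance, in a Brownian filtration the RBSDE is solvable if and only if the value is well defined and pathwise bounded (Corollary \ref{brownian}). We also show that the hypotheses on $f$ are sharp: a Lipschitz driver satisfies the conclusion of \cite[Theorem 10.1]{GIOQ} if and only if it satisfies \eqref{mono}, and existence fails for every superquadratic rate of growth. To our knowledge, the identification of $V$ is new for quadratic drivers with irregular payoffs, and for continuous drivers without uniqueness. We do not treat the discontinuous clocks of \cite{PR} or the Meyer $\sigma$-fields of \cite{EOO}.

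The method of \cite{GIOQ} rests on a contraction and on a comparison theorem, and neither is available here. The usual verification argument fails as well, since $V$ need not be an $\cE^f$-martingale up to its first contact with a smooth payoff (Example \ref{noopt}). We use instead Perron's method, in three steps.
\begin{itemize}
\item Supersolutions are stable under \emph{pointwise} limits. Hence there is a smallest supersolution above $\xi$.
\item This supersolution is the increasing limit of the values of problems with finitely many exercise times. Hence it equals $V$.
\item If it did not satisfy the Skorokhod condition, it could be lowered by a small perturbation.
\end{itemize}
The first two steps need no upper bound on $f$, so they also cover constraints. They give an $\cE^f$-Mertens decomposition, to be compared with those of \cite{Peng,BPT,GIOQ} for Lipschitz drivers and of \cite{KPZ} for a class of well-posed quadratic BSDEs.

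Several of the tools have well-known sources. Perron's method comes from viscosity solutions \cite{Ishii}; see \cite{BS,Ren} for probabilistic versions. Minimal supersolutions are studied in \cite{Peng,PX,DHK,HKM} and, for irregular obstacles in incomplete markets, in \cite{BFO}. The exponential change of variable is used in \cite{Kob,BEK}, and regularization of the driver by inf-convolution in \cite{LSM}. The idea of replacing integrability by two bounding processes is taken from \cite{EH}.

The paper is organized as follows. Section \ref{prelim} contains the notation and the assumptions, and Section \ref{tools} some estimates. Section \ref{super} is devoted to supersolutions. We formulate the stopping problem in Section \ref{formulation} and prove the Snell characterization in Section \ref{snell}. The Skorokhod conditions are established in Section \ref{skorokhod}. Section \ref{infinitesimal} contains the main theorem and the results on uniqueness and optimal stopping rules. Applications are given in Section \ref{applications}, and the optimality of the assumptions is discussed in Section \ref{complements}.

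\section{Preliminaries}\label{prelim}

Let $T>0$, and let $(\Omega,\cF,P)$ carry a filtration $\mathbb F=(\cF_t)_{t\in[0,T]}$ satisfying the usual conditions. Let $W$ be a $d$-dimensional $\mathbb F$-Brownian motion. Let $N$ be an $\mathbb F$-Poisson random measure on $E=\R^n\setminus\{0\}$ with compensator $dt\otimes\nu(de)$, where $\nu$ is $\sigma$-finite, and let $\tilde N$ be the compensated measure. The filtration may be larger than the one generated by $W$ and $N$. We use the following notation.
\begin{itemize}
\item $\cT:=\cT_{0,T}$, and $[\tau]$ is the graph of $\tau$. The predictable $\sigma$-algebra is $\mathcal P$, and $\tilde{\mathcal P}:=\mathcal P\otimes\mathcal B(E)$.
\item A property holds \emph{locally} if it holds on $[0,\rho_m]$ for some $\rho_m\in\cT$ with $P(\rho_m=T)\uparrow1$.
\item For a ladlag process $X$, $\Delta X:=X-X_-$ and $X_{T+}:=X_T$. A process given on $[0,\tau]$ is extended by its value at $\tau$.
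\item For an optional process $\xi$, $\overline\xi_t:=\limsup_{s\uparrow t,\,s<t}\xi_s$.
\item $\K$ is the space of Borel functions $k:E\to\R$, modulo $\nu$-null sets, with $\int(k^2\wedge|k|)\,d\nu<\infty$. It contains $L^1_\nu$ and $L^2_\nu$. We set $\|k\|_*^2:=\int(k^2\wedge1)\,d\nu$ and equip $\K$ with the separable metric $\|k-k'\|_*$. The norm of $L^2_\nu$ is $\|\cdot\|_\nu$.
\end{itemize}
Inequalities between optional processes hold up to evanescence. Those involving $f$, $Z$ or $k$ hold $dP\otimes dt$-a.e.

A \emph{strong semimartingale} is a process
\begin{equation}\label{decomp}
X=X_0+M-B-C_-,
\end{equation}
where $M$ is a cadlag local martingale, $B$ and $C$ are cadlag adapted processes of finite variation, $C$ is purely discontinuous, and $M_0=B_0=C_{0-}=0$. Thus $\Delta C=X-X_+$. We call $X$ \emph{special} if $B$ can be chosen predictable, that is, if $\sup_{s\le\cdot}|X_s-X_0|$ is locally integrable. The decomposition is then unique, and we write $M^X,B^X,C^X$. A strong semimartingale lying between two special ones is special. We shall use three known results.
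\begin{itemize}
\item \emph{Mertens decomposition} \cite[Appendix 1]{DM}. A strong supermartingale of class (D) is special, with $B$ and $C$ nondecreasing.
\item \emph{Gal'chouk--Lenglart formula} \cite{Gal,Len}. If $\psi$ is $C^2$, then $\psi(X)$ is a strong semimartingale. It is given by It\^o's formula, with $d(M-B)$ in the first-order term, plus the sum $\sum_{s<t}(\psi(X_{s+})-\psi(X_s))$.
\item \emph{Tanaka-type formula} \cite[Lemma 9.1]{GIOQ}. If $\phi$ is convex, with left derivative $\phi'$, then $\phi(X)$ is a strong semimartingale, and the following process is nondecreasing:
\begin{equation}\label{tanaka}
\phi(X_t)-\int_{]0,t]}\phi'(X_{s-})\,d(M-B)_s+\sum_{s<t}\phi'(X_s)\Delta C_s .
\end{equation}
\end{itemize}

Let $X$ be special. By \cite[III.4.20 and III.4.24]{JS},
\[
M^X=\int_0^\cdot Z^X_t\,dW_t+\int_0^\cdot\!\!\int_Ek^X_t(e)\,\tilde N(dt,de)+h^X,
\]
where $h^X$ is orthogonal to $W$ and $\tilde N$, and $\int_0^T\big(|Z_t^X|^2+\int(k_t^X)^2\wedge|k_t^X|\,d\nu\big)dt<\infty$ a.s. The maps $X\mapsto Z^X,k^X$ are linear, and $d\langle M^{X,c}\rangle\ge|Z^X|^2dt$. Since $B^X$ and $N$ have no common jumps,
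\begin{equation}\label{kcond}
k^X=M^P_N(\Delta X\mid\tilde{\mathcal P}),
\end{equation}
the conditional expectation being taken under the measure $M^P_N(H):=E\int H\,dN$. Recall that, for $H\ge0$, the compensator of $\int H\,dN$ is $\int\!\!\int M^P_N(H\mid\tilde{\mathcal P})\,d\nu\,dt$.

A \emph{driver} is a $\mathcal P\otimes\mathcal B(\R\times\R^d\times\K)$-measurable function $f(\omega,t,y,z,k)$ with values in $[-\infty,+\infty]$. A driver given only for $k\in L^2_\nu$ is extended by $+\infty$. For $X$ special, we set
\[
F^X_t:=f(t,X_{t-},Z^X_t,k^X_t),\qquad dA^X_t:=dB^X_t-F^X_t\,dt .
\]
With this notation, $-dX_t=F_t^X\,dt+dA^X_t+dC^X_{t-}-dM^X_t$.

\begin{Definition}[Supersolution, BSDE]
Let $\sigma\le\tau$ in $\cT$. A special semimartingale $X$ is a \emph{supersolution} on $[\sigma,\tau]$ if $\int_\sigma^\tau|F^X_t|\,dt<\infty$ a.s., $dA^X\ge0$ on $]\sigma,\tau]$, and $\Delta C^X\ge0$ on $[\sigma,\tau[$. It is a \emph{subsolution} if the last two inequalities are reversed, and a \emph{solution} (of the BSDE) if they are equalities. The default interval is $[0,T]$.
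\end{Definition}

\begin{Definition}[Reflected BSDE]
A \emph{solution of the RBSDE} with parameters $(f,\xi)$ is a supersolution $Y\ge\xi$ such that $Y_T=\xi_T$ and
\begin{equation}\label{sko}
\int_{]0,T]}\one_{\{Y_{t-}>\overline\xi_t\}}\,dA^Y_t=0,\qquad \sum_{t<T}(Y_t-\xi_t)\Delta C^Y_t=0\quad\text{a.s.}
\end{equation}
\end{Definition}

This is Definition 2.3 of \cite{GIOQ} without the integrability requirements.

We now fix two special semimartingales $L\le U$. Multiplying $P$ by a bounded positive $\cF_0$-measurable density changes none of the above notions, so we may assume that $L_0$ and $U_0$ are integrable. Let
\[
\D_t:=\big\{(y,z,k)\in\R\times\R^d\times\K:\ L_{t-}\le y\le U_{t-},\ \ L_{t-}+k^L_t\le y+k\le U_{t-}+k^U_t\big\}.
\]
By \eqref{kcond}, if $X$ is special and $L\le X\le U$, then $(X_{t-},Z^X_t,k^X_t)\in\D_t$. In the assumptions below, $\alpha$ and $\gamma$ are nonnegative predictable processes, $\int_0^T\alpha_t\,dt<\infty$ a.s., and $\gamma$ is locally bounded.

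\begin{Assumption}\label{A1}
For all $(y,z,k)\in\D_t$ and all $k'\ge k$ with $k'-k\in L^1_\nu$,
\begin{equation}\label{mono}
f(t,y,z,k)\le f(t,y,z,k')+\int_E(k'-k)\,d\nu .
\end{equation}
\end{Assumption}

\begin{Assumption}\label{A2}
On $\D_t$, the function $f(t,\cdot)$ is lower semicontinuous and $f(t,y,z,k)\ge-\alpha_t-\gamma_t(|z|^2+\|k\|_*^2)$.
\end{Assumption}

\begin{Assumption}\label{A3}
On $\D_t$, the function $f(t,\cdot)$ is continuous and $f(t,y,z,k)\le\alpha_t+\gamma_t(|z|^2+\|k\|_*^2)$. Moreover, $L$ is a subsolution.
\end{Assumption}

\emph{Assumptions \ref{A1} and \ref{A2} are in force in Sections \ref{tools}--\ref{infinitesimal}. Assumption \ref{A3} is used only where stated.} A result on $[0,\tau]$ uses the assumptions only on $[0,\tau]$.

\begin{Remark}
Condition \eqref{mono} appears in \cite{GS}. It follows from Assumption 5.1 of \cite{GIOQ}, and it is void if $f$ does not depend on $k$. The lower bound $L$ excludes doubling strategies; without some restriction of this kind, there is no minimal solution even for $f=0$. If $L\le X\le U$, then $(F^X)^-$ is integrable in time by Assumption \ref{A2}. So $dA^X\ge0$ makes sense, and it implies $\int|F^X|\,dt<\infty$.
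\end{Remark}

\section{Contact sets and exponential estimates}\label{tools}

\subsection{Contact sets}

The next lemma takes the place of a comparison theorem.

\begin{Lemma}[Contact]\label{contact}
\begin{enumerate}
\item[(i)] Let $X\ge0$ be special. On the set $\{X_-=0\}$, we have $Z^X=0$, $k^X\ge0$ and $-dB^X\ge\big(\int k^Xd\nu\big)dt$.
\item[(ii)] Let $X\le X'$ be special, with $L\le X\le U$ and $\int|F^{X'}|\,dt<\infty$. On the set $\{X_-=X'_-\}$, we have $dA^X\ge dA^{X'}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $H:=\one_{\{X_-=0\}}$. Apply \eqref{tanaka} with $\phi(x)=x^+$ and remove the right jumps. This shows that $J:=\int H\,d(M^X-B^X)$ is nondecreasing. Hence $\int H\,dM^X$ has finite variation, and $HZ^X=0$. Since $H\Delta X\ge0$, \eqref{kcond} gives $Hk^X\ge0$. Finally, $J-\int H\Delta X\,dN$ is nondecreasing, and the last inequality follows by taking compensators.

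(ii) Apply (i) to $X'-X$. On the contact set, $Z^X=Z^{X'}$, $k^X\le k^{X'}$, and
\[
dB^X-dB^{X'}\ge\Big(\int_E(k^{X'}-k^X)\,d\nu\Big)dt\ge(F^X-F^{X'})\,dt
\]
by \eqref{mono}.
\end{proof}

\begin{Lemma}[Minimum and pasting]\label{lattice}
\begin{enumerate}
\item[(i)] If $X,X'\ge L$ are supersolutions on $[0,\tau]$ and $X\le U$, then $X\wedge X'$ is a supersolution on $[0,\tau]$.
\item[(ii)] If $X$ is a supersolution on $[0,\sigma]$, $X'$ is a supersolution on $[\sigma,\tau]$, and $X_\sigma\ge X'_\sigma$, then $X\one_{[0,\sigma]}+X'\one_{]\sigma,\tau]}$ is a supersolution on $[0,\tau]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The process $\hat X:=X\wedge X'$ is special, and $\hat X\ge\hat X_+$. The sets $\{\hat X_-=X_-\}$ and $\{\hat X_-=X'_-\}$ cover $]0,\tau]$, and $dA^{\hat X}\ge0$ on each of them by Lemma \ref{contact}(ii).

(ii) The pasted process has the increments of $X$ on $[0,\sigma]$ and those of $X'$ afterwards, apart from an additional downward right jump at $\sigma$.
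\end{proof}

\subsection{Exponential estimates}

\begin{Lemma}[Concave transformations]\label{concave}
Let $\psi:\R\to\R$ be concave and $C^2$, and set $r(x,u):=\psi(x)+\psi'(x)u-\psi(x+u)$. If $X$ and $\psi(X)$ are special, then $\Delta C^{\psi(X)}\ge\psi'(X)\Delta C^X$ and
\[
dB^{\psi(X)}\ge\psi'(X_-)\,dB^X+\Big(-\tfrac12\psi''(X_-)|Z^X|^2+\int_Er(X_-,k^X)\,d\nu\Big)dt .
\]
\end{Lemma}

\begin{proof}
The first inequality follows from concavity. By the Gal'chouk--Lenglart formula,
\[
dB^{\psi(X)}=\psi'(X_-)\,dB^X-\tfrac12\psi''(X_-)\,d\langle M^{X,c}\rangle+dJ,
\]
where $J$ is the compensator of $\sum r(X_-,\Delta X)$. The function $r$ is nonnegative and convex in $u$. Keep only the jumps at the atoms of $N$, and apply \eqref{kcond} and Jensen's inequality. This gives $dJ\ge(\int r(X_-,k^X)\,d\nu)\,dt$.
\end{proof}

Let $R\ge1$ and $\lambda\ge8R$. We choose a concave $C^2$ function $\psi$ with bounded derivative such that
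\begin{equation}\label{psi}
\psi(x)=\frac{1-e^{-\lambda x}}\lambda\quad\text{for }x\ge-2R-1 .
\end{equation}
It is strictly increasing, and $\psi(X)$ is special whenever $X$ is. We also set
\[
q_\lambda(z,k):=\frac\lambda4\Big(|z|^2+\big\|k\wedge\tfrac2\lambda\big\|_*^2\Big)+\int_E\big(k-\tfrac2\lambda\big)^+d\nu .
\]
For all real $v$, we have $e^{-v}-1+v\ge\frac14(v\wedge2)^2+(v-2)^+$. For $|x|\le2R$ and $u\ge-1$, we have $r(x,u)=e^{-\lambda x}(e^{-\lambda u}-1+\lambda u)/\lambda$, while $r(x,u)\ge r(x,-1)$ for $u<-1$. Lemma \ref{concave} therefore gives
\begin{equation}\label{expo}
dB^{\psi(X)}\ge e^{-\lambda X_-}\big(dB^X+q_\lambda(Z^X,k^X)\,dt\big)\quad\text{on }\{|X_-|\le2R\}.
\end{equation}

It is convenient to have the assumptions on the whole space.

\begin{Lemma}[Extension of the driver]\label{extension}
There is a driver $\tilde f$ which equals $f$ on $\D_t$ and satisfies Assumptions \ref{A1} and \ref{A2} with $\D_t$ replaced by $\R\times\R^d\times\K$, after enlarging $\alpha$. The same is true of Assumption \ref{A3}, if it holds for $f$.
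\end{Lemma}

\begin{proof}
Set $\tilde f(t,y,z,k):=f(t,\pi,z,\Pi)$, where
\[
\pi:=(y\vee L_{t-})\wedge U_{t-},\qquad \Pi:=\big(k\vee(L_{t-}+k^L_t-\pi)\big)\wedge(U_{t-}+k^U_t-\pi).
\]
We have $k\wedge k^U_t\le\Pi\le k\vee k^L_t$. Hence $(\pi,z,\Pi)\in\D_t$ and $\|\Pi\|_*^2\le\|k\|_*^2+\|k^L_t\|_*^2+\|k^U_t\|_*^2$, which gives the growth bounds. At each $e\in E$, $\Pi(e)$ is a nondecreasing $1$-Lipschitz function of $k(e)$, so \eqref{mono} is preserved. By the same property and dominated convergence in $y$, the map $(y,k)\mapsto(\pi,\Pi)$ is continuous.
\end{proof}

The proofs of Theorems \ref{stability} and \ref{bump} only involve processes between $L$ and $U$. In these proofs, and in the next lemma, we write $f$ for $\tilde f$.

\begin{Lemma}[Penalization]\label{penal}
Fix $(y,z,k)$ and a sequence $(y_n,z_n,k_n)$, and set
\[
G^\lambda_n:=f(t,y_n,z_n,k_n)+q_\lambda(z_n-z,k_n-k).
\]
\begin{enumerate}
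\item[(i)] If $\lambda\ge8\gamma_t$, then $G^\lambda_n\ge-\alpha_t-2\gamma_t(|z|^2+\|k\|_*^2)$.
\item[(ii)] If $y_n\to y$, then $\liminf_{\lambda\to\infty}\liminf_{n\to\infty}G^\lambda_n\ge f(t,y,z,k)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\hat k:=k_n\wedge(k+2/\lambda)$ and $\varrho^2:=|z_n-z|^2+\|\hat k-k\|_*^2$. Since $k_n-\hat k=(k_n-k-2/\lambda)^+$, condition \eqref{mono} and Assumption \ref{A2} give
\[
G_n^\lambda\ge f(t,y_n,z_n,\hat k)+\tfrac\lambda4\varrho^2\ge-\alpha_t-2\gamma_t(|z|^2+\|k\|_*^2)+\big(\tfrac\lambda4-2\gamma_t\big)\varrho^2 .
\]
This proves (i). If the left-hand side in (ii) is less than a real number $c$, then $G^\lambda_n<c$ along a sequence of pairs $(\lambda,n)$ whose two components tend to infinity. Along this sequence $\varrho\to0$ and $f(t,y_n,z_n,\hat k)<c$. By lower semicontinuity, $f(t,y,z,k)\le c$.
\end{proof}

\section{Supersolutions: stability and minimality}\label{super}

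The following theorem requires neither monotone nor uniform convergence.

\begin{Theorem}[Stability]\label{stability}
Let $(Y^n)$ be supersolutions on $[0,\tau]$ with $L\le Y^n\le U$. Suppose that, a.s., $Y^n_t\to Y_t$ for all $t\le\tau$. Then $Y$ is a supersolution on $[0,\tau]$.
\end{Theorem}

\begin{proof}
By localization, we may assume that $|L_-|$, $|U_-|$ and $\gamma$ are bounded by some $R\ge1$ on $]0,\tau]$, and that $\int_0^\tau\alpha_t\,dt+\sup_{t\le\tau}(|L_t|+|U_t|)$ is integrable. All processes are stopped at $\tau$. Let $\lambda\ge8R$ be an integer, and let $\psi$ be as in \eqref{psi}.

\emph{Step 1: $Y$ is special and $Y\ge Y_+$.} By \eqref{expo} and Lemma \ref{penal}(i) with $(z,k)=(0,0)$, we have $dB^{\psi(Y^n)}\ge-e^{\lambda R}\alpha\,dt$. Hence
\[
\Psi^n:=\psi(Y^n)-I,\qquad I:=e^{\lambda R}\int_0^{\cdot\wedge\tau}\alpha_t\,dt,
\]
is a local strong supermartingale. The $\Psi^n$ are dominated by a single integrable random variable. So they, and their limit $\psi(Y)-I$, are strong supermartingales of class (D). By the Mertens decomposition, $\psi(Y)$ is a strong semimartingale and $Y\ge Y_+$. Each path of $\psi(Y)$ stays in a compact subset of $]-\infty,1/\lambda[$, where $\psi^{-1}$ is $C^2$. Thus $Y$ is a strong semimartingale. It is special because $L\le Y\le U$. We write $B,C,Z,k$ for its components.

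\emph{Step 2: $\Delta B\ge0$.} Let $\theta$ be a predictable time with values in $]0,T]$, announced by $(\theta_m)$. Since $\Delta B^{Y^n}\ge0$, we have $Y^n_{\theta-}\ge E[Y^n_\theta\mid\cF_{\theta-}]$. Therefore
\[
\Psi^n_{\theta_m}\ge E[\Psi^n_{\theta-}\mid\cF_{\theta_m}]\ge E\big[\psi\big(E[Y^n_\theta\mid\cF_{\theta-}]\big)-I_\theta\mid\cF_{\theta_m}\big].
\]
Let $n\to\infty$ by dominated convergence, and then let $m\to\infty$. We get $\psi(Y_{\theta-})\ge\psi(E[Y_\theta\mid\cF_{\theta-}])$, that is, $\Delta B_\theta\ge0$.

\emph{Step 3: the continuous part.} Write $B=B^c+B^d$, with $B^c$ continuous and $B^d$ the sum of the jumps. After a further localization, the variation of $B$, $C_{\tau-}$ and $\int_0^\tau(|Z|^2+\|k\|_*^2)\,dt$ are integrable. Set $X^n:=Y^n-Y$, $b:=\sup\psi'$, and
\[
G^n:=F^{Y^n}+q_\lambda(Z^{Y^n}-Z,\,k^{Y^n}-k),\qquad g^\lambda:=\liminf_nG^n .
\]
By Lemma \ref{penal}(i), the $G^n$ have a $dP\otimes dt$-integrable lower bound independent of $n$ and $\lambda$. By \eqref{expo}, Lemma \ref{concave} and the first two steps,
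\[
dB^{\psi(X^n)}\ge e^{-\lambda X^n_-}(G^n\,dt-dB^c)-b\,dB^d,\qquad \Delta C^{\psi(X^n)}\ge-b\,\Delta C .
\]
Hence
\[
\Phi^n:=\psi(X^n)+\int_0^{\cdot\wedge\tau}e^{-\lambda X^n_{t-}}(G^n_t\,dt-dB^c_t)-b(B^d+C_-)
\]
is a local strong supermartingale. It is bounded below by an integrable random variable, so $E[\Phi^n_{\sigma'}-\Phi^n_\sigma]\le0$ for all $\sigma\le\sigma'$ in $\cT$.

Now $\psi(X^n)\to0$ with domination, and $X^n_{t-}=X^n_t\to0$ for all $t$ outside a countable set. By Fatou's lemma, the same inequality holds for
\[
\Phi:=\int_0^{\cdot\wedge\tau}g^\lambda_t\,dt-B^c-b(B^d+C_-).
\]
Thus $g^\lambda$ is integrable and $\Phi$ is a strong supermartingale. By uniqueness of the decomposition \eqref{decomp}, the predictable process $B^c-\int g^\lambda dt+bB^d$ is nondecreasing. So is its continuous part, that is, $dB^c\ge g^\lambda\,dt$ on $]0,\tau]$. Letting $\lambda\to\infty$, we obtain $dB^c\ge F^Ydt$ from Fatou's lemma and Lemma \ref{penal}(ii). With Step 2, this gives $dA^Y\ge0$.
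\end{proof}

We say that an optional process $\zeta\ge L$ is \emph{dominated} on $[0,\tau]$ if there is a supersolution $X$ on $[0,\tau]$ with $\zeta\le X\le U$.

\begin{Proposition}[The operator $\cR$]\label{reduite}
Let $\zeta$ be dominated on $[0,\tau]$. There is a smallest supersolution $Y=\cR_\tau[\zeta]$ on $[0,\tau]$ above $\zeta$. It satisfies
\begin{equation}\label{rightjump}
Y=\zeta\vee Y_+\ \text{ on }[0,\tau[,\qquad Y_\tau=\zeta_\tau .
\end{equation}
If $(\zeta^n)$ are dominated and $\zeta^n\uparrow\zeta'$ pointwise, then $\zeta'$ is dominated and $\cR_\tau[\zeta^n]\uparrow\cR_\tau[\zeta']$.
\end{Proposition}

\begin{proof}
Minimize $E\int_0^\tau\arctan X_t\,dt$ over the supersolutions $X$ with $\zeta\le X\le U$. By Lemma \ref{lattice}(i), there is a nonincreasing minimizing sequence. By Theorem \ref{stability}, its limit $Y^0$ is a minimizer. If $X\ge\zeta$ is any supersolution, then $X\wedge Y^0$ is a competitor. Hence $X\ge Y^0$ $dP\otimes dt$-a.e., and $X\ge X_+\ge Y^0_+$ on $[0,\tau[$. It follows that $X\ge Y$, where
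\[
Y:=\zeta\vee Y^0_+\ \text{ on }[0,\tau[,\qquad Y_\tau:=\zeta_\tau .
\]

It remains to see that $Y$ is a supersolution. On $[0,\tau[$ we have $0\le Y^0-Y\le\Delta C^{Y^0}$. So $J_t:=\sum_{s\le t}(Y^0_s-Y_s)$ is finite, and $Y=Y^0-J+J_-$ on $[0,\tau]$. Thus $Y$ is a strong semimartingale between $L$ and $U$, with the same left and right limits as $Y^0$. This gives \eqref{rightjump}, and $dA^Y\ge dA^{Y^0}\ge0$ by Lemma \ref{contact}(ii).

For the last assertion, $\cR_\tau[\zeta^n]$ is nondecreasing in $n$ and bounded by $U$. By Theorem \ref{stability}, its limit is a supersolution above $\zeta'$. This limit lies below every supersolution above $\zeta'$.
\end{proof}

We write $\cR$ for $\cR_T$.

\section{Optimal stopping with non-linear $f$-expectation: formulation of the problem}\label{formulation}

\begin{Definition}[Conditional $f$-expectation]
An $\cF_\tau$-measurable random variable $\eta\ge L_\tau$ is \emph{admissible} at $\tau\in\cT$ if the process $\zeta:=L\one_{[0,\tau[}+\eta\one_{[\tau]}$ is dominated on $[0,\tau]$. In this case we set $\cE^f_{S,\tau}(\eta):=\cR_\tau[\zeta]_S$ for $S\le\tau$.
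\end{Definition}

Thus $\cE^f_{\cdot,\tau}(\eta)$ is the smallest supersolution above $L$ with terminal value at least $\eta$, and its terminal value is $\eta$. It is nondecreasing in $\eta$ and does not depend on the choice of $U$. Under Assumption \ref{A3}, it is a solution of the BSDE (Corollary \ref{bsde}). It is then the usual $f$-expectation whenever the BSDE has only one solution between $L$ and $U$.

In this section and the next, \emph{$\xi$ is an optional process such that $\xi_\tau$ is admissible at $\tau$ for every $\tau\in\cT$}. In particular, $L\le\xi\le U$. We define $V(S)$ by \eqref{value}, and we write $X^\tau:=\cE^f_{\cdot,\tau}(\xi_\tau)$.

\begin{Lemma}[Locality]\label{local}
Let $S,\tau,\tau'\in\cT$, and let $\Gamma\in\cF_S$ be contained in $\{S\le\tau=\tau'\}$. Then $X^\tau_S=X^{\tau'}_S$ on $\Gamma$. In particular, $X^\tau_S\le V(S)$ on $\{S\le\tau\}$.
\end{Lemma}

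\begin{proof}
Let $\sigma:=S\one_\Gamma+\tau\one_{\Gamma^c}$. By Lemma \ref{lattice}, the process equal to $X^\tau$ on $[0,\sigma]$ and to $X^\tau\wedge X^{\tau'}$ on $]\sigma,\tau]$ is a supersolution on $[0,\tau]$. It lies above $L$ and ends at $\xi_\tau$. By minimality, $X^\tau\le X^{\tau'}$ on $]\sigma,\tau]$. On $\Gamma\cap\{S<\tau\}$, \eqref{rightjump} then gives $X^\tau_S=L_S\vee X^\tau_{S+}\le X^{\tau'}_S$. On $\Gamma\cap\{S=\tau\}$, both sides equal $\xi_S$. We conclude by symmetry. For the last assertion, take $\tau'=\tau\vee S$.
\end{proof}

\section{Aggregation and Snell characterization}\label{snell}

For an optional set $G$, let $\xi^G:=\xi\one_G+L\one_{G^c}$.

\begin{Lemma}[Finitely many exercise times]\label{bermudan}
If $G$ is a finite union of graphs of stopping times, then $\xi^G$ is dominated, and $\cR[\xi^G]_S\le V(S)$ for all $S\in\cT$.
\end{Lemma}

\begin{proof}
After enlarging $G$ and reordering the stopping times, we may assume that $G=\bigcup_i[\theta_i]$ with $0=\theta_0\le\dots\le\theta_m=T$. Define $\tau_i\in\cT_{\theta_i,T}$ backwards by $\tau_m:=T$ and
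\[
\tau_i:=\theta_i\ \text{ on }\{\xi_{\theta_i}\ge X^{\tau_{i+1}}_{\theta_i}\},\qquad \tau_i:=\tau_{i+1}\ \text{ elsewhere.}
\]
By Lemma \ref{local}, $X^{\tau_i}_{\theta_i}=\xi_{\theta_i}\vee X^{\tau_{i+1}}_{\theta_i}$ for $i<m$. Set $X_0:=X^{\tau_0}_0$, and $X:=X^{\tau_i}$ on $]\theta_{i-1},\theta_i]$. By Lemma \ref{lattice}(ii) and induction on $i$, $X$ is a supersolution on $[0,\theta_i]$ and $X_{\theta_i}\ge X^{\tau_i}_{\theta_i}\ge\xi_{\theta_i}$. Hence $\xi^G\le X\le U$. Finally, $X_S\le V(S)$ by the last assertion of Lemma \ref{local}.
\end{proof}

\begin{Theorem}[Aggregation]\label{aggregation}
The process $\xi$ is dominated, and $\cR[\xi]_S=V(S)$ a.s. for all $S\in\cT$. Moreover, there is an increasing sequence $(G_n)$ of finite unions of graphs such that $\cR[\xi^{G_n}]\uparrow\cR[\xi]$.
\end{Theorem}

\begin{proof}
Call a set \emph{thin} if it is a countable union of graphs of stopping times. By Lemma \ref{bermudan} and Proposition \ref{reduite}, for every thin set $G$ the process $\xi^G$ is dominated and $\cR[\xi^G]_S\le V(S)$. We shall find a thin set $G$ with $\cR[\xi^G]\ge\xi$.

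Let $a\in\mathbb Q$ and let $I$ be an open interval with rational endpoints. By the optional section theorem, the set $\{\xi>a\}\cap(\Omega\times I)$ contains a thin set with the same projection on $\Omega$, up to a null set. Let $G'$ be the union of these countably many thin sets, and let $Y':=\cR[\xi^{G'}]$. Outside a null set, whenever $\xi_t>a$, every neighbourhood of $t$ contains a time $s\in G'$ with $Y'_s\ge\xi_s>a$. Thus $Y'_t\ge\xi_t$ at every continuity point $t$ of $Y'$.

The discontinuities of the ladlag optional process $Y'$ form a thin set $G''$. Let $G:=G'\cup G''$. Then $\cR[\xi^G]\ge\xi$ on $G''$ by definition, and $\cR[\xi^G]\ge Y'\ge\xi$ outside $G''$. Hence $\xi$ is dominated and $\cR[\xi]=\cR[\xi^G]$. This gives $\cR[\xi]_S\le V(S)$, and also the last assertion.

Conversely, for each $\tau\in\cT_{S,T}$, the process $\cR[\xi]$ is a supersolution on $[0,\tau]$ above $L$ with terminal value at least $\xi_\tau$. So $\cR[\xi]_S\ge X^\tau_S$, and $\cR[\xi]_S\ge V(S)$.
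\end{proof}

An optional process $\phi$ between $L$ and $U$ is a \emph{strong $\cE^f$-supermartingale} if each $\phi_\tau$ is admissible at $\tau$ and $\cE^f_{S,\tau}(\phi_\tau)\le\phi_S$ for all $S\le\tau$.

\begin{Corollary}[$\cE^f$-Mertens decomposition and Snell characterization]\label{mertens}
An optional process between $L$ and $U$ is a strong $\cE^f$-supermartingale if and only if it is a supersolution. Consequently, $\cR[\xi]$ is the smallest strong $\cE^f$-supermartingale above $\xi$.
\end{Corollary}

\begin{proof}
A supersolution is a strong $\cE^f$-supermartingale by the definition of $\cE^f$. If $\phi$ is a strong $\cE^f$-supermartingale, the value associated with the payoff $\phi$ is $\phi$ itself. So $\phi=\cR[\phi]$ by Theorem \ref{aggregation} and the section theorem.
\end{proof}

\begin{Remark}
No upper bound on $f$ has been used so far. The above results thus apply to superquadratic drivers. They also apply to closed constraints on $Z$, which are encoded by the value $+\infty$.
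\end{Remark}

\section{The Skorokhod conditions}\label{skorokhod}

For $Y=\cR[\xi]$, the second condition in \eqref{sko} follows from \eqref{rightjump}. The first one requires the upper bound on $f$.

\begin{Theorem}[Minimality of the reflection]\label{bump}
Suppose that Assumption \ref{A3} holds. Let $\zeta$ be dominated on $[0,\tau]$ and let $Y:=\cR_\tau[\zeta]$. Then $dA^Y=0$ on $\{Y_->\overline\zeta\}\cap\,]0,\tau]$.
\end{Theorem}

\begin{proof}
Write $A,Z,k$ for $A^Y,Z^Y,k^Y$. The set in the statement is covered by the intervals $]\sigma,\sigma^*]$, where
\[
\sigma:=s\wedge\tau,\qquad \sigma^*:=\inf\{t\ge\sigma:Y_t\le\zeta_t+\varepsilon\}\wedge\tau,
\]
and $s\ge0$, $\varepsilon>0$ are rational. We fix one such interval and show that $dA=0$ on it. Note that $Y\ge\zeta+\varepsilon$ on $]\sigma,\sigma^*[$. Replacing $\sigma$ and $\sigma^*$ by their minima with a localizing time, we may assume that $\gamma\le R$ on $]0,\sigma^*]$ for some $R\ge1$, and that $A_{\sigma^*}+\int_0^{\sigma^*}(\alpha+|Z|^2+\|k\|_*^2)\,dt$ is bounded.

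\emph{Step 1: a modulus of continuity.} For $\lambda\ge8R\vee\varepsilon^{-1}$, let
\[
\delta^\lambda_t:=\sup\Big\{f(t,y',z',k')-F^Y_t-\tfrac\lambda4\big(|z'-Z_t|^2+\|k'-k_t\|_*^2\big)\Big\},
\]
the supremum being taken over all $(y',z',k')$ with $|y'-Y_{t-}|<1/\lambda$. By continuity and separability, it reduces to a countable supremum, so $\delta^\lambda$ is predictable. On $]0,\sigma^*]$, the growth bounds give
\[
0\le\delta^\lambda_t\le2\alpha_t+3\gamma_t(|Z_t|^2+\|k_t\|_*^2).
\]
They also show that the expression in braces can be nonnegative only if $(\frac\lambda4-2R)(|z'-Z_t|^2+\|k'-k_t\|_*^2)$ is at most this same bound. By continuity of $f$, $\delta^\lambda_t\to0$ as $\lambda\to\infty$.

Fix $\lambda$, and set
\[
A':=\tfrac12A^c+\sum_{t\le\cdot}\Big(\tfrac12\Delta A_t\wedge\tfrac1{4\lambda}\Big),\qquad Q:=A'-\int_0^\cdot\delta^\lambda_t\,dt .
\]
These processes are predictable, and $2\,dA'\le dA$.

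\emph{Step 2: the perturbation.} Let $\sigma\le\sigma'\le\sigma''\le\sigma^*$ be stopping times with $A'_{\sigma''}-A'_{\sigma'}\le1/(2\lambda)$. We claim that
\begin{equation}\label{claim}
E[Q_{\sigma''}-Q_{\sigma'}]\le0 .
\end{equation}
Let $G$ be the cadlag version of $E[Q_{\sigma''}-Q_{t\wedge\sigma''}\mid\cF_t]$. Then $dB^G=dQ$ on $]0,\sigma'']$, $G\le1/(2\lambda)$ on $[\sigma',T]$, and $G=0$ on $[\sigma'',T]$. Define
\[
D:=-\frac1\lambda\log\big(1-\lambda G^+\one_{]\sigma',T]}\big),\qquad\text{so that}\quad\psi(D)=G^+\one_{]\sigma',T]}.
\]
The process $D$ is special, takes values in $[0,(\log2)/\lambda]$, and vanishes outside $]\sigma',\sigma''[$. Its only possible right jump is upwards, at $\sigma'$. Hence $Y':=Y-D$ satisfies $\zeta\le Y'\le Y$ and $Y'\ge Y'_+$ on $[0,\tau[$. We show that $dA^{Y'}\ge0$.

On $\{D_-=0\}$, this follows from Lemma \ref{contact}(ii).

The set $\{D_->0\}$ is contained in $]\sigma',\sigma'']\cap\{G_->0\}$. On this set, Lemma \ref{contact}(i) applied to $G^-$ gives $dB^{\psi(D)}=dB^{G^+}\le dQ$. Since $1\le e^{\lambda D_-}\le2$, inequality \eqref{expo} yields
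\[
dB^D+q_\lambda(Z^D,k^D)\,dt\le e^{\lambda D_-}dQ\le2\,dA'-\delta^\lambda dt\le dA-\delta^\lambda dt .
\]
By \eqref{kcond}, $|k^D|\le2/\lambda$, so $q_\lambda(Z^D,k^D)=\frac\lambda4(|Z^D|^2+\|k^D\|_*^2)$. Therefore
\[
dB^{Y'}=F^Ydt+dA-dB^D\ge\Big(F^Y+\delta^\lambda+\tfrac\lambda4\big(|Z^D|^2+\|k^D\|_*^2\big)\Big)dt\ge F^{Y'}dt,
\]
by the definition of $\delta^\lambda$ and because $D_-<1/\lambda$.

Thus $Y'$ is a supersolution above $\zeta$, and $D=0$ by minimality of $Y$. By right-continuity, $G_{\sigma'}\le0$, which proves \eqref{claim}.

\emph{Step 3: conclusion.} Let $\sigma_0:=\sigma$ and $\sigma_{j+1}:=\inf\{t>\sigma_j:A'_t-A'_{\sigma_j}\ge1/(4\lambda)\}\wedge\sigma^*$. These times reach $\sigma^*$ in finitely many steps, and $A'_{\sigma_{j+1}}-A'_{\sigma_j}\le1/(2\lambda)$. By \eqref{claim}, $Q$ is a supermartingale on each $[\sigma_j,\sigma_{j+1}]$. Being predictable and of finite variation, it is nonincreasing there. Hence $dA'\le\delta^\lambda dt$ on $]\sigma,\sigma^*]$. In particular $A'$, and therefore $A$, has no jump on this interval, and $dA\le2\delta^\lambda dt$. We let $\lambda\to\infty$ and conclude by dominated convergence.
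\end{proof}

\begin{Corollary}[Non-reflected BSDE]\label{bsde}
Suppose that Assumption \ref{A3} holds, and let $\eta$ be admissible at $\tau$. Then $\cE^f_{\cdot,\tau}(\eta)$ is the minimal solution above $L$ of the BSDE with terminal data $(\tau,\eta)$.
\end{Corollary}

\begin{proof}
Let $X:=\cE^f_{\cdot,\tau}(\eta)$. By Theorem \ref{bump}, $dA^X$ is carried by $\{X_-=L_-\}$. On this set, $dA^X\le dA^L\le0$ by Lemma \ref{contact}(ii). On $[0,\tau[$ we have $L\le L_+\le X_+$, so $X=X_+$ by \eqref{rightjump}.
\end{proof}

\section{Infinitesimal characterization of the value process in terms of an RBSDE}\label{infinitesimal}

\subsection{The characterization theorem}

\begin{Theorem}[Characterization in terms of an RBSDE]\label{main}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold. Let $\xi$ be an optional process with $L\le\xi\le U$. The following are equivalent.
\begin{enumerate}
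\item[(i)] For each $\tau\in\cT$, the BSDE with terminal data $(\tau,\xi_\tau)$ has a solution between $L$ and $U$.
\item[(ii)] There is a supersolution between $\xi$ and $U$.
\item[(iii)] The RBSDE with parameters $(f,\xi)$ has a solution below $U$.
\end{enumerate}
In this case, the RBSDE has a minimal solution $Y$, and for all $S\in\cT$,
\[
Y_S=\esssup_{\tau\in\cT_{S,T}}\cE^f_{S,\tau}(\xi_\tau)\quad\text{a.s.},
\]
where $\cE^f_{\cdot,\tau}(\xi_\tau)$ is the minimal solution of the BSDE above $L$. The process $Y$ is the smallest strong $\cE^f$-supermartingale above $\xi$.
\end{Theorem}

\begin{proof}
Clearly (iii) implies (ii). Under (ii), each $\xi_\tau$ is admissible, and (i) follows from Corollary \ref{bsde}. Under (i), Theorem \ref{aggregation} shows that $Y:=\cR[\xi]$ exists and aggregates $V$. By \eqref{rightjump} and Theorem \ref{bump}, $Y$ solves the RBSDE, which gives (iii). It is minimal because every solution is a supersolution above $\xi$. The last assertion is Corollary \ref{mertens}.
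\end{proof}

If $U$ is a supersolution, then (ii) holds for \emph{every} optional payoff between $L$ and $U$. In a Brownian filtration, $U$ can be eliminated.

\begin{Corollary}[Solvability and finiteness of the value]\label{brownian}
Let $\mathbb F$ be the filtration of $W$, and let $\nu=0$. Let $f$ be continuous in $(y,z)$. Suppose that for each $R$ there are a constant $\gamma_R$ and a predictable process $\alpha^R$, a.s. integrable in time, such that
\[
|f(t,y,z)|\le\alpha^R_t+\gamma_R|z|^2\quad\text{for }|y|\le R .
\]
Let $\xi$ be an optional process above a subsolution $L$. The RBSDE has a solution if and only if each BSDE with terminal data $(\tau,\xi_\tau)$ has a solution above $L$ and
\[
\sup_{s\in\mathbb Q\cap[0,T]}V(s)<\infty\quad\text{a.s.}
\]
Its minimal solution then aggregates $V$.
\end{Corollary}

\begin{proof}
The three assumptions hold for every special $U\ge L$, since $L_-$ and $U_-$ are locally bounded. If the RBSDE has a solution, take it as $U$ in Theorem \ref{main}.

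Conversely, the minimal solutions $X^\tau$ exist by Corollary \ref{bsde}, applied with $U$ the maximum of $L$ and of one solution. The proof of Lemma \ref{local} involves only two of them, so it gives $X^\tau_s\le V(s)$ on $\{s\le\tau\}$. Set $U_0:=V(0)$ and $U_t:=\sup_{s\in\mathbb Q\cap[0,t[}V(s)$. This process is adapted, finite, nondecreasing and left-continuous, hence special. Since $X^\tau$ is continuous, $X^\tau\le U$ on $[0,\tau]$. In particular $\xi\le U$, and (i) holds.
\end{proof}

\subsection{Uniqueness and optimal stopping rules}

We use a form of the divided stopping times of \cite{EK}. A \emph{divided time} is a pair $\rho=(\tau,H)$, where $\tau\in\cT$, $H\subset\{\tau>0\}$, and the time $\tau_H$, equal to $\tau$ on $H$ and to $+\infty$ elsewhere, is predictable. For a ladlag process $X$, let
\[
X_\rho:=X_{\tau-}\one_H+X_\tau\one_{H^c},\qquad X^{[\rho]}:=X\one_{[0,\tau[}+X_\rho\one_{[\tau,T]} .
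\]
On $[0,\tau]$, passing from a special $X$ to $X^{[\rho]}$ only removes the jumps of $M^X$ and $B^X$ at the predictable time $\tau_H$. It thus preserves super- and subsolutions, and the assumptions hold on $[0,\tau]$ for $(L^{[\rho]},U^{[\rho]})$. We denote the corresponding evaluation by $\cE^f_{\cdot,\rho}$. The payoff at $\rho$ is
\[
\hat\xi_\rho:=\overline\xi_\tau\one_H+\hat\xi_\tau\one_{H^c},\qquad\text{where }\hat\xi_t:=\xi_t\vee\limsup_{s\downarrow t,\,s>t}\xi_s\ \text{ and }\ \hat\xi_T:=\xi_T .
\]
The next assumption concerns non-reflected equations only.

\begin{Assumption}\label{A4}
For each divided time $\rho=(\tau,H)$, two solutions on $[0,\tau]$ which lie between $L^{[\rho]}$ and $U^{[\rho]}$ and have the same terminal value coincide.
\end{Assumption}

It holds if $L$ and $U$ are bounded, or in $\cS^p$, or of class (D), and the BSDE has at most one solution in that class. For Lipschitz drivers, an optimal divided time is obtained in \cite{EOO}.

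\begin{Theorem}[Uniqueness and optimal divided time]\label{unique}
Suppose that the equivalent conditions of Theorem \ref{main} and Assumption \ref{A4} hold.
\begin{enumerate}
\item[(i)] $Y$ is the only solution of the RBSDE below $U$.
\item[(ii)] For $S\in\cT$, let $\tau_n:=\inf\{t\ge S:Y_t\le\xi_t+1/n\}$, $\tau:=\lim_n\tau_n$ and $H:=\{\tau_n<\tau\text{ for all }n\}$. Then $\rho=(\tau,H)$ is a divided time and $V(S)=\cE^f_{S,\rho}(\hat\xi_\rho)$.
\item[(iii)] If $\xi$ is right upper semicontinuous, and left upper semicontinuous along stopping times, then $V(S)=\cE^f_{S,\tau}(\xi_\tau)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $Y'\le U$ be any solution of the RBSDE, and define $\tau_n,\tau,H$ with $Y'$ in place of $Y$. The graph of $\tau_H$ is the predictable set $[0,\tau]\setminus\bigcup_n[0,\tau_n]$, so $\rho$ is a divided time. By \eqref{sko}, $Y'$ is a solution of the BSDE on each $[S,\tau_n]$. Hence $(Y')^{[\rho]}$ is a solution on $[S,\tau]$.

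We have $Y'_{\tau_n}\le\hat\xi_{\tau_n}+1/n$. Indeed, if $Y'_{\tau_n}>\xi_{\tau_n}+1/n$, then $Y'_{\tau_n}=Y'_{\tau_n+}$ by \eqref{sko}, and $\tau_n$ is a limit from the right of times where $Y'\le\xi+1/n$. Letting $n\to\infty$ gives $Y'_\rho\le\hat\xi_\rho$. The reverse inequality holds for every supersolution above $\xi$. So $Y'_\rho=\hat\xi_\rho$.

Paste $\cE^f_{\cdot,S}(Y'_S)$ on $[0,S]$ with $(Y')^{[\rho]}$ on $[S,\tau]$. This gives a solution between $L^{[\rho]}$ and $U^{[\rho]}$ with terminal value $\hat\xi_\rho$. By Corollary \ref{bsde} and Assumption \ref{A4}, it equals $\cE^f_{\cdot,\rho}(\hat\xi_\rho)$. Since $Y^{[\rho]}$ is a supersolution above $L^{[\rho]}$ and $Y_\rho\ge\hat\xi_\rho$, we get
\[
Y'_S=\cE^f_{S,\rho}(\hat\xi_\rho)\le Y_S\le Y'_S .
\]
This proves (i) and (ii).

In case (iii), $\hat\xi=\xi$. On $H$ we have $Y_{\tau-}\le\limsup_n\xi_{\tau_n}\le\xi_\tau\le Y_\tau$, while $E[\Delta Y_\tau\mid\cF_{\tau-}]=-\Delta A^Y_\tau\le0$. So $Y_{\tau-}=\xi_\tau=Y_\tau$ on $H$. Thus $Y$ is a solution on $[S,\tau]$ with $Y_\tau=\xi_\tau$, and we conclude as above with $H=\emptyset$.
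\end{proof}

\section{Applications of Theorem \ref{main}}\label{applications}

In each case below we exhibit a supersolution $U\ge|\xi|$ such that $L:=-U$ is a subsolution. Theorem \ref{main} then applies, without any regularity of $\xi$.

\subsection{Square-integrable payoffs}\label{square}

Let $f$ be real-valued and continuous on $\R\times\R^d\times L^2_\nu$, and let it satisfy \eqref{mono} there. Suppose that, with $\alpha^R$ and $\gamma_R$ as in Corollary \ref{brownian},
\[
|f|\le\alpha^R_t+\gamma_R(|z|^2+\|k\|_\nu^2)\ \text{ for }|y|\le R,\qquad \sgn(y)f\le a_t+\beta(|y|+|z|+\|k\|_\nu),
\]
where $a\ge0$ is predictable, $E\int_0^Ta_t^2\,dt<\infty$, and $\beta\ge0$. Let $\xi\in\cS^2$, that is, $E\sup_t\xi_t^2<\infty$.

Take for $U$ the square-integrable solution of the Lipschitz BSDE with driver $a_t+\beta(|y|+|z|+\|k\|_\nu)$ and terminal value $1+\sup_t|\xi_t|$. This driver is nonnegative, so $U\ge1+|\xi|$. Hence $U$ is a supersolution for $f$, and $-U$ is a subsolution. On $\D_t$ we have $|k|\le\kappa:=2U_{t-}+|k^U_t|$. Therefore
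\[
\|k\|_\nu^2\le(1+8U_{t-}^2)\|k\|_*^2+2\|k^U_t\|_\nu^2,\qquad \|k-k'\|_\nu^2\le\|k-k'\|_*^2+4\int_{\{|k-k'|>1\}}\kappa^2\,d\nu .
\]
Since $\nu(|k-k'|>1)\le\|k-k'\|_*^2$, the metrics of $\K$ and $L^2_\nu$ define the same topology on $\D_t$. So Assumptions \ref{A1}--\ref{A3} hold.

If $f$ is Lipschitz, It\^o's formula shows that a solution in $\cS^2$ has a square-integrable martingale part. Then Assumption \ref{A4} holds, and $\cE^f$ is the usual $f$-expectation. Increasing the terminal value of $U$, we may assume that the solution of the RBSDE given by \cite[Theorem 4.1]{GIOQ} lies below $U$. Theorems \ref{main} and \ref{unique} thus contain \cite[Theorem 10.1]{GIOQ}.

\subsection{Quadratic-exponential drivers}

For a constant $c>0$, let
\[
j(z,k):=\frac c2|z|^2+\frac1c\int_E(e^{ck}-1-ck)\,d\nu .
\]

\emph{Bounded payoffs.} Suppose that $|\xi|\le m$, with $m>0$, and that $\sgn(y)f(t,y,0,0)\le\beta(1+|y|)$. We can take $U_t:=(m+1)e^{\beta(T-t)}-1$. Then $y$ and $k$ are uniformly bounded on $\D_t$, so continuity and quadratic growth are needed only for bounded $y$ and $k$. This covers, for example, $f=g(t,y,z)+j(z,k)$, where $g$ satisfies the above sign condition and the assumptions of Corollary \ref{brownian}. No convexity or local Lipschitz condition is required.

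\emph{Unbounded payoffs.} Suppose that $-j(-z,-k)\le f\le j(z,k)$ and
\[
\sup_{\tau\in\cT}E\big[e^{c|\xi_\tau|}\big]<\infty .
\]
Let $\Sigma$ be the classical Snell envelope of $e^{c|\xi|}$, and set $U:=c^{-1}\log\Sigma\ge|\xi|$. Lemma \ref{concave} with $\psi(x)=-e^{cx}$ gives $dB^U\ge j(Z^U,k^U)\,dt$. In particular, the right-hand side is a.s. integrable. On $\D_t$ we have $|k|\le2U_{t-}+k^U_t$, and hence, for a constant $c'$,
\[
j(\pm z,\pm k)\le\frac c2|z|^2+c'e^{2cU_{t-}}\Big(\|k\|_*^2+\int_{\{k^U_t>1\}}e^{ck^U_t}\,d\nu\Big).
\]
So the growth bounds hold, $U$ is a supersolution, and $-U$ is a subsolution. Theorem \ref{main} applies to every such $f$ which satisfies \eqref{mono} and is continuous on $\D_t$.

\subsection{Integrable payoffs}

Let $f=f(t,y)$ be continuous and nonincreasing in $y$, with $\int_0^T|f(t,y)|\,dt<\infty$ a.s. for each $y$ and $E\int_0^T|f(t,0)|\,dt<\infty$. Let $\xi$ be of class (D). We take for $U$ the sum of the Snell envelope of $|\xi|$ and of $E[\int_t^T|f(s,0)|\,ds\mid\cF_t]$. Assumption \ref{A4} holds, since the absolute value of the difference of two solutions is a submartingale of class (D). Hence $V$ is the unique solution of the RBSDE below $U$. In \cite[Section 5.5]{KR1}, this identification is stated for right upper semicontinuous payoffs.

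\section{Complements: optimality of the assumptions}\label{complements}

We first show that Assumption \ref{A1} is necessary. The computation in Step 2 below is the representation of the driver from \cite{BCHMP}.

\begin{Proposition}[Necessity of the monotonicity condition]
In the setting of \cite{GIOQ}, let $f$ be a Lipschitz driver, and let $\cE^f$ be the usual $f$-expectation. The solution of the RBSDE aggregates $V$ for every $\xi\in\cS^2$ if and only if $f$ satisfies \eqref{mono} on $L^2_\nu$.
\end{Proposition}

\begin{proof}
Sufficiency was shown in Section \ref{square}. We prove necessity.

\emph{Step 1.} Let $t<u<T$, and let $\eta\le\eta'$ in $L^2(\cF_u)$. Extend $X':=\cE^f_{\cdot,u}(\eta')$ to $[u,T]$ by the equation $dX'_s=-f(s,X'_s,0,0)\,ds$. Then $X'$ solves the RBSDE with obstacle $\xi:=X'-(\eta'-\eta)\one_{[u]}$, without reflection. Hence $\cE^f_{t,u}(\eta')=V(t)\ge\cE^f_{t,u}(\eta)$.

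\emph{Step 2.} Fix $y$, $z$, $k\in L^2_\nu$ and $c\in\R$, and let
\[
\Lambda_s:=y+c(s-t)+z(W_s-W_t)+\int_t^s\!\!\int_Ek\,d\tilde N .
\]
On $[t,u]$, the process $\hat X:=\cE^f_{\cdot,u}(\Lambda_u)-\Lambda$ solves a Lipschitz BSDE with terminal value $0$, whose driver at the origin is $c+f(s,\Lambda_s,z,k)$. The standard $L^2$ estimate gives
\[
E\int_t^u\big(\hat X_s^2+|Z^{\hat X}_s|^2+\|k^{\hat X}_s\|_\nu^2\big)ds\le C(u-t)\,E\int_t^u|c+f(s,\Lambda_s,z,k)|^2ds=o(u-t).
\]
By the Lipschitz condition and the Cauchy--Schwarz inequality,
\[
\cE^f_{t,u}(\Lambda_u)=y+c(u-t)+E\Big[\int_t^uf(s,y,z,k)\,ds\,\Big|\,\cF_t\Big]+o(u-t)\quad\text{in }L^1 .
\]

\emph{Step 3.} Let $k'\ge k$ in $L^2_\nu$, with $c':=\int(k'-k)\,d\nu<\infty$. Let $\Lambda$ and $\Lambda'$ correspond to $(k,0)$ and $(k',c')$. Then $\Lambda'_u-\Lambda_u=\int_t^u\!\int_E(k'-k)\,dN\ge0$. We combine Steps 1 and 2, divide by $u-t$, and apply Lebesgue's differentiation theorem in $L^1(P)$. This gives $f(t,y,z,k)\le f(t,y,z,k')+c'$, $dP\otimes dt$-a.e. By separability and continuity, the null set can be chosen independently of $(y,z,k,k')$.
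\end{proof}

Next, neither growth bound can be relaxed to a superquadratic rate. The construction follows the idea of Delbaen, Hu and Bao \cite[Theorem 3.1]{DHB}, who treat non-reflected equations with convex drivers.

\begin{Proposition}[Optimality of quadratic growth]
Let $\mathbb F$ be the filtration of $W$. Let $g\ge0$ be continuous on $\R^d$, with $g(0)=0$ and $g(z)/|z|^2\to\infty$ as $|z|\to\infty$. For each of the drivers $f=g$ and $f=-g$, there is a $\{0,1\}$-valued payoff for which the RBSDE has no solution, although the constants $L=0$ and $U=1$ are solutions of the BSDE.
\end{Proposition}

\begin{proof}
Let $c_\lambda:=\sup_z(\frac\lambda2|z|^2-g(z))<\infty$. Choose a strictly increasing sequence $t_n\uparrow T$ with $c_{n^2}(T-t_n)\le1/n$. For $n\ge1$, choose $\Gamma_n\in\sigma(W_{t_{n+1}}-W_{t_n})$ with $P(\Gamma_n)=2^{-n-1}$. Let $\Gamma:=\bigcup_n\Gamma_n$, so that $P(\Gamma)\le1/2$.

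Let $X$ be a supersolution for the driver $g(z)$ or $g(-z)$, with $X_T=\one_\Gamma$. By It\^o's formula, $\exp(\lambda(X_t-c_\lambda t))$ is a positive local supermartingale. Taking $\lambda=n^2$, we get
\[
X_{t_n}\ge\frac1\lambda\log\big(e^\lambda P(\Gamma_n)\big)-c_\lambda(T-t_n)\ge1-\frac{(n+1)\log2}{n^2}-\frac1n .
\]
Thus $X_{T-}\ge1$. Since local martingales are continuous, $\Delta A^X_T\ge1$ on $\Gamma^c$.

For $f=g$, take $\xi:=\one_\Gamma\one_{[T]}$. A solution $Y$ of the RBSDE would satisfy $Y_{T-}>\overline\xi_T=0$ and $\Delta A^Y_T\ge1$ on $\Gamma^c$, which contradicts \eqref{sko}.

For $f=-g$, take $\xi:=\one_{\Gamma^c}\one_{[T]}$. A solution $Y$ would have $A^Y=C^Y=0$, by \eqref{sko} and Lemma \ref{contact}(i). Then $X:=1-Y$ would be a solution for the driver $g(-z)$ with $X_T=\one_\Gamma$, which is impossible.
\end{proof}

Finally, Assumption \ref{A4} cannot be dropped from Theorem \ref{unique}(iii), even for a smooth payoff.

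\begin{Example}\label{noopt}
Let $T=1$, $f(y)=2\sqrt{y^+}$ and $\xi_t=\frac14(1-t)^2$. Both $L=0$ and $U_t=(1-t)^2$ are solutions, so Theorem \ref{main} applies. For $s\le t<1$, every solution above $0$ with terminal data $(t,\xi_t)$ stays above $\xi_t>0$, where $f$ is Lipschitz. Hence $\cE^f_{s,t}(\xi_t)=(\sqrt{\xi_t}+t-s)^2$. Letting $t\uparrow1$, we find $V=U$.

The first time at which $V=\xi$ is $1$, and $\cE^f_{0,1}(\xi_1)=0<1=V(0)$. If $P(\tau<1)>0$, then $E[U_0-\cE^f_{0,\tau}(\xi_\tau)]\ge E[U_\tau-\xi_\tau]>0$, because $f$ is nondecreasing. So no stopping time is optimal.
\end{Example}

\end{document}
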